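\documentclass[aip,cha,reprint,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title{Intermingled Basins of Attraction and Extreme Events in Delay-Coupled FitzHugh-Nagumo Units}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that two identical FitzHugh-Nagumo units, joined by finitely many delayed diffusive links of positive strength, can have two chaotic attractors with intermingled basins. One attractor generates extreme events and the other does not. The basins fill an open region of the infinite dimensional space of histories up to a null set, and each has positive measure in every open subset of that region. This holds for every Gaussian measure of full support and for an open set of coupling strengths. The uncertainty exponent can be made arbitrarily small, and so can the total strength of all links but two. The result covers the internal parameters for which Saha and Feudel found numerical evidence of a riddled basin, although the coupling differs from theirs.
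\end{abstract}

\maketitle

\begin{quotation}
When a state with extreme events coexists with a harmless one, the risk of such events depends on how the two sets of initial conditions are arranged. In a system with time delay an initial condition is a whole function, so simulations can inspect only slices or samples of the phase space. Here we give an analytical treatment which includes all directions of that space. For a pair of delay-coupled neuron models we construct a mixed region in which no measurement of finite accuracy can decide between the two outcomes. Arbitrarily close to any harmless history in this region there is a set of histories of positive probability which produce extreme events forever, and conversely.
\end{quotation}

\section{Introduction}
\label{sec:Intro}

Coupled excitable units can generate rare, recurrent and irregular excursions which are much larger than their usual oscillations. Such extreme events have been observed in networks of FitzHugh-Nagumo (FHN) units~\cite{Ansmann} and in a pair of units with two delayed links~\cite{SF17}. If the corresponding attractor coexists with others, predicting the events becomes a question about basins of attraction.

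Two kinds of basins are particularly unfavorable for prediction. A basin of positive measure is riddled if every neighborhood of each of its points contains a set of positive measure with a different fate. Two basins are intermingled if each is riddled by the other~\cite{AYYK}. Kan~\cite{Kan} constructed robust intermingled basins for maps which preserve a boundary. The rigorous theory now includes infinitely many attractors~\cite{MW} and holomorphic skew products~\cite{FHS}. The uncertainty exponent~\cite{GMOY} of such basins has been described by random walk models~\cite{Ott} and, for skew products, by thermodynamic formalism~\cite{Keller}. All these results concern finite dimensional systems.

For delay equations, Saha and Feudel~\cite{SF18} reported a riddled basin for the extreme events of the FHN pair. Their evidence consists of two dimensional slices of constant histories and a measured uncertainty exponent close to zero. Later work has recomputed this example~\cite{Zoo}, and sampling methods are available for spaces of histories~\cite{Leng,Tarigo}, but these studies are also numerical. Rigorous results on chaos, such as the recent one for the Mackey-Glass equation~\cite{HLM}, give symbolic dynamics without determining the measure of a basin. We know of no earlier proof of a riddled basin for a delay-coupled system. Moreover, the sensitivity found in Ref.~\onlinecite{SF18} is one-sided. In the regime of extreme events the competing attractors are stable fixed points. Their basins are open, so a history which converges to one of them still does so after a small enough perturbation.

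In this paper we prove the stronger, two-sided property in the full phase space. We keep the units and the form of the coupling of Ref.~\onlinecite{SF18}, choose different strengths and delays for the two links, and add finitely many weak links. The strategy is that of realization of vector fields, due to Pol\'a\v{c}ik and developed by Vakulenko~\cite{Vak}, with a variant of Kan's map as the target. The realization theorems for delay equations in Refs.~\onlinecite{FMreal,CL} choose the nonlinearity. Here the nonlinearity is fixed and only positive linear coupling is available. Chaos on a center manifold has been produced by linear coupling without delay in Ref.~\onlinecite{NPQT}.

The model and the theorem are stated in Sec.~\ref{sec:Model}. In Sec.~\ref{sec:Multi} we construct the coupling and a return map in five stages. In Sec.~\ref{sec:Char} we determine the basins of this map, carry them over to the space of histories and establish the properties of the events. The scope of the result is discussed in Sec.~\ref{sec:Concl}.

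\section{The Model}
\label{sec:Model}

The units $i=1,2$ obey
\begin{equation}
\begin{aligned}
\dot x_i&=x_i(a-x_i)(x_i-1)-y_i+\sum_{k=1}^K M_k\,[x_{3-i}(t-\tau_k)-x_i],\\
\dot y_i&=bx_i-cy_i+\sum_{k=1}^K M_k\,[y_{3-i}(t-\tau_k)-y_i],
\end{aligned}
\label{eq:model}
\end{equation}
with distinct delays $\tau_k>0$. We assume that the origin of an uncoupled unit is a focus with eigenvalues $\nu=\kappa+\ii\omega$ and $\bar\nu$, where
\begin{equation}
0<\kappa<2\omega/\pi,\qquad c>0,\qquad \beta:=1+a\neq0 .
\label{eq:hyp}
\end{equation}
Here $\kappa=-(a+c)/2$ and $\omega^2=b-(a-c)^2/4$. The values $a=-0.025$, $b=0.00652$, $c=0.02$ of Ref.~\onlinecite{SF18} give $\kappa=0.0025$ and $\omega\approx0.0775$, so they satisfy Eq.~\eqref{eq:hyp}.

Since the cubic term is dissipative, Eq.~\eqref{eq:model} defines a global semiflow of smooth maps $S_t$ on $\mathcal X=C([-\max\tau_k,0],\mathbb R^4)$. The synchronization manifold consists of the histories with $x_1=x_2$ and $y_1=y_2$. The basin of a compact invariant set $\A$ is the set of $\phi\in\mathcal X$ with $\operatorname{dist}(S_t\phi,\A)\to0$. In place of Lebesgue measure we use an arbitrary Gaussian measure $\mathbb P$ with full support in $\mathcal X$. An example is the law of a four dimensional Brownian path with an independent standard normal starting point. We call $\A$ an attractor if its basin has positive measure, which is the weak form of Milnor's definition~\cite{Milnor}.

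For two basins and a curve of initial conditions, the uncertain fraction $f(\ell)$ is $(2\ell)^{-1}$ times the area of the set of parameter pairs which are at most $\ell$ apart and give one point in each basin. A bound $f(\ell)\ge\mathrm{const}\,\ell^{\alpha}$ for small $\ell$, with a positive constant, means that the uncertainty exponent is at most $\alpha$.

\begin{theorem}
Assume Eq.~\eqref{eq:hyp}, and let $R>1$ and $p,\alpha,m_0\in(0,1/10)$. There are finitely many delays, with $\tau_1=2\pi/\omega$ and $\tau_2=\pi/\omega$, and a nonempty open set of positive strengths satisfying
\begin{equation}
|M_1-\kappa/2|+|M_2-\kappa/2|+\sum_{k\ge3}M_k<m_0
\label{eq:weak}
\end{equation}
for which the following holds. The synchronization manifold contains two disjoint compact invariant sets $\A_\pm$, on which every orbit has a positive Lyapunov exponent. Their basins $\B_\pm$ lie in a nonempty open set $\mathcal M\subset\mathcal X$, the mixed region, and for every Gaussian measure $\mathbb P$ of full support:

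(i) Almost every history in $\mathcal M$ belongs to $\B_+\cup\B_-$. Every nonempty open subset of $\mathcal M$ meets both basins in sets of positive measure.

(ii) There are $x_*,T_*>0$ with these properties. Solutions starting in $\B_-$ satisfy $|x_i|\le x_*$ for all large times. For a solution starting in $\B_+$ there are times $t_k$ with $0.9T_*\le t_{k+1}-t_k\le1.1T_*$ such that eventually $|x_i|\le x_*$ outside the windows $[t_k,t_k+pT_*]$. Call a window extreme if both $x_i$ exceed $Rx_*$ in it, and quiet if $|x_i|\le x_*$ throughout. For almost every history in $\B_+$, every finite pattern of extreme and quiet windows occurs infinitely often.

(iii) For each $\phi$ in an open dense subset of $\mathcal M$, and each $e\in\mathcal X$ outside a closed hyperplane depending on $\phi$, the uncertainty exponent on the segment from $\phi$ to $\phi+e$ is at most $\alpha$.
\end{theorem}

The proof takes place near the origin, and we first collect the local formulas. Put
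\[
\hat\mu(\lambda)=\sum_kM_ke^{-\lambda\tau_k},\quad M=\hat\mu(0),\quad
P_\sigma(\lambda)=\lambda+M-\sigma\hat\mu(\lambda),\quad \chi_\sigma=P_\sigma-\nu ,
\]
where the parity is $\sigma=+1$ for in-phase and $\sigma=-1$ for anti-phase perturbations. The eigenvalues at the origin are the zeros of $\chi_\pm$ and their conjugates. We call a positive coupling \emph{$n$-critical} if, in $\re\lambda\ge0$, the only zero of $\chi_-$ is $\ii\omega_0$ and the only zeros of $\chi_+$ are $\ii\omega_1,\dots,\ii\omega_n$, all simple, with positive and rationally independent $\omega_0,\dots,\omega_n$. The parity of mode $j$ is denoted by $\sigma_j$.

We use the center manifold and normal form theorems for delay equations~\cite{Diekmann,FMnf} in the following form. For strengths near an $n$-critical coupling there is a locally invariant manifold of dimension $2n+2$, tangent at the origin to the critical modes. It is symmetric under exchange of the units and has any prescribed finite smoothness jointly in the state and the strengths. The flow on it can be written as
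\begin{equation}
\dot z_j=z_j\Big(\lambda_j+\sum_k\gamma_{jk}|z_k|^2+\sum_{k\le l}\gamma_{jkl}|z_k|^2|z_l|^2+\cdots\Big)+\mathcal R_j(z),\qquad 0\le j\le n .
\label{eq:nf}
\end{equation}
The bracket is a polynomial in the $|z_k|^2$, and $\mathcal R_j=O(|z|^{13})$. Exchange of the units acts by $z_0\mapsto-z_0$, so points with $z_0=0$ are synchronized.

Let $X=\sum_j(z_j+\bar z_j)+\cdots$ be the Taylor series of $x_1$ on this manifold. By multiplying each $z_j$ by a polynomial in the $|z_k|^2$, we remove from $X$ the nonlinear terms $z_j\prod_k|z_k|^{2m_k}$ up to the order considered. Each monomial has a frequency $\Omega$, an integer combination of the $\omega_j$, which also determines its parity $\sigma$. Let $D$ be differentiation along the normal form. It preserves frequencies, and a delay acts as $e^{-\tau D}$. Eliminating $y_1$ at the critical coupling gives, frequency by frequency,
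\begin{equation}
\frac{1}{G(P_\sigma(D))}X=\beta X^2-X^3,\qquad
G(P)=\Big(P+a+\frac b{P+c}\Big)^{-1}=\frac{P+c}{(P-\nu)(P-\bar\nu)} .
\label{eq:lure}
\end{equation}
The elimination is allowed because $\re P_\sigma(\ii\Omega)\ge0$ and $c>0$. Write $G[\Omega]=G(P_\sigma(\ii\Omega))$. The coefficient of a quadratic monomial in $X$ is $2\beta G[\Omega]$, or $\beta G[\Omega]$ if the monomial is a square. Comparing the coefficients of $z_j|z_k|^2$ then yields
\begin{equation}
\gamma_{jk}=(2-\delta_{jk})\,C_j\Big\{-3+2\beta^2\big(G(0)+G[\omega_j+\omega_k]+G[\omega_j-\omega_k]\big)\Big\},\qquad
C_j=\frac{\nu+c}{2\ii\omega\,\chi'_{\sigma_j}(\ii\omega_j)} .
\label{eq:cubic}
\end{equation}
Set $g_{jk}=\re\gamma_{jk}$. For $j\ne k$, changes $A$ and $B$ of $G[\omega_j+\omega_k]$ and $G[\omega_j-\omega_k]$ change the pair $(g_{jk},g_{kj})$ by
\begin{equation}
4\beta^2\big(\re[C_j(A+B)],\ \re[C_k(A+\bar B)]\big).
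\label{eq:pair}
\end{equation}
This map is onto $\mathbb R^2$ if $C_k$ is not real. Indeed, a real vector $(t,t')$ annihilating its range satisfies $tC_j+t'C_k=tC_j+t'\bar C_k=0$, and hence vanishes. Likewise $G[2\omega_j]$ controls $g_{jj}$.

We also need one fact about the quintic terms. Let $r,i,j\ge1$ with $r\notin\{i,j\}$, and put $\Omega=\omega_r+\omega_i+\omega_j$. Define
\[
T=-6+4\beta^2\big(G[\omega_r+\omega_i]+G[\omega_r+\omega_j]+G[\omega_i+\omega_j]\big),
\]
and let $T'$ be the same expression with the last term conjugated. By Eq.~\eqref{eq:lure}, the coefficient of $z_rz_iz_j$ in $X$ is $G[\Omega]T/(1+\delta_{ij})$. It contributes to the coefficient of $z_r|z_i|^2|z_j|^2$ in three ways: through the cubic term, through its product with the $\bar z_i\bar z_j$ term, and through the quartic terms $z_rz_iz_j\bar z_i$ and $z_rz_iz_j\bar z_j$. Adding these gives
\begin{equation}
\gamma_{rij}=\frac{C_r\,TT'}{(1+\delta_{ij})^2}\,G[\Omega]+(\text{terms independent of }G[\Omega]).
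\label{eq:quintic}
\end{equation}
The value $G[\Omega]$ enters a quintic coefficient only if its three indices are a permutation of $(r,i,j)$, because otherwise the corresponding monomial has no divisor of frequency $\pm\Omega$.

\section{Multistability and the Structure of the Reduced Dynamics}
\label{sec:Multi}

The first two stages provide critical couplings whose amplitude equations have enough adjustable coefficients. The next two provide a quadratic system with a return map of Kan's type. The last stage places this system inside Eq.~\eqref{eq:model}.

\subsection{Stage 1: A critical coupling with positive strengths}

By pair frequencies we mean the positive numbers among the $\omega_j\pm\omega_k$, and by triple frequencies the sums $\Omega$ in Eq.~\eqref{eq:quintic}. Let $\iota_0=2$ and $\iota_j=1$ for $j\ge1$.

\begin{lemma}
\label{lem:critical}
For every $n$ there is an $n$-critical coupling with $\tau_1=2\pi/\omega$ and $\tau_2=\pi/\omega$ which satisfies Eq.~\eqref{eq:weak} and has the following properties.

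(a) There is $g>0$ with $g_{jk}=-\iota_jg$ for all $j\ge0$ and $k\ge1$.

(b) $C_1,\dots,C_n$ are not real, all $T$ and $T'$ are nonzero, and $G'(P_\sigma(\ii\Omega))\ne0$ at all pair and triple frequencies.

(c) The linear map from the strengths to the data $M$, $\hat\mu(\ii\omega_j)$, $\hat\mu'(\ii\omega_j)$ and $\hat\mu(\ii\Omega)$, where $\Omega$ runs over the pair and triple frequencies, is onto.
\end{lemma}

\begin{proof}
\emph{Limiting coefficients.} Let $q=\pi\kappa/(2\omega)<1$. The weak links will have total strength $m$. Define
\[
\begin{aligned}
\Gamma_1&=-3+2\beta^2[2G(0)+G(2\ii\omega+m)],\\
\Gamma_2&=-3+2\beta^2[G(0)+G(m)+G(2\ii\omega+m)],\\
\Gamma_3&=-3+2\beta^2[G(0)+G(2\kappa-m)+G(2\ii\omega+2\kappa-m)].
\end{aligned}
\]
The quantities $\re(2\Gamma_2-\Gamma_1)$, $\im G(2\ii\omega+m)$, $\im\Gamma_3$, $G'(m)$ and $G'(2\kappa-m)$ are rational functions of the real variable $m$. None vanishes identically, as the expansion of $G$ at infinity shows. Fix a positive $m<\min\{m_0/3,\kappa,(1-q)\omega/4\}$ at which all are nonzero.

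Choose $\hat C\ne0$ with $\re[\hat C(2\Gamma_2-\Gamma_1)]=0$ and $g^\circ:=-\re(\hat C\Gamma_1)\ge0$. This $\hat C$ is not real. Put $\hat C_j=\hat C$ for $j\ge1$, and choose $\hat C_0\ne0$ with $\re(\hat C_0\Gamma_3)=-g^\circ$.

\emph{Line shapes.} We need rational functions $h_j$ which vanish at infinity, have their poles in $\re w<0$, and satisfy
\[
h_j(0)=1,\qquad -h_j'(0)=\frac{\nu+c}{2\ii\omega\hat C_j}.
\]
We also require that, in $\re w\ge0$, the function $1+h_j$ has no zero and $1-h_j$ vanishes only at $0$. Given $\varphi\in[-\pi,\pi]$, set $A=e^{-\ii\varphi/3}$ and $B=te^{\ii\varphi/3}$ with $t>0$, and define $h$ by
\[
1-h(w)=\frac{w(w+B)}{(w+A)^2},\qquad\text{so that}\qquad 1+h(w)=\frac{w^2+(4A-B)w+2A^2}{(w+A)^2}.
\]
Both $A$ and $B$ have positive real part, and for small $t$ the zeros of $1+h$ are close to $-(2\pm\sqrt2)A$. Since $-h'(0)=te^{\ii\varphi}$, a choice of $\varphi$ and a positive rescaling of $w$ give $h_j$. Take $\gamma_*\in(0,1)$ such that the inverse Laplace transforms of all $h_j$ are $O(e^{-\gamma_*t})$. Put $k_1(w)=\gamma_*/(w+\gamma_*)$ and $k_2(w)=w/(w+1)^2$.

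\emph{The two main links.} For small $\eta\in(0,m)$ let $M=\kappa+\eta$ and $M_1=M_2=(M-m)/2$. Let $\hat\mu_0$ be the contribution of these two links to $\hat\mu$, and put $\chi^0_\sigma=\lambda+\eta-\ii\omega-\sigma\hat\mu_0$. For $\re\lambda\ge0$,
\begin{equation}
|\hat\mu_0(\lambda)|\le\tfrac{\kappa}{2}\big|1-e^{-(\lambda-\ii\omega)\pi/\omega}\big|\le q|\lambda-\ii\omega|,
\qquad |\chi^0_\sigma(\lambda)|\ge(1-q)|\lambda+\eta-\ii\omega| .
\label{eq:base}
\end{equation}
Choose rationally independent $\omega_j$ within $\eta^2$ of $\omega$. Evaluate the braces in Eq.~\eqref{eq:cubic} using $\hat\mu_0$ at the pair frequencies. Up to $O(\eta)$ they equal $\Gamma_1$ for $j=k\ge1$, $\Gamma_2$ for distinct $j,k\ge1$, and $\Gamma_3$ for $j=0<k$. With $\hat C_j$ in place of $C_j$, this gives $g_{jk}=-\iota_jg^\circ+O(\eta)$ for $k\ge1$.

The derivative $G'$ vanishes only where $(P+c)^2=b$, which requires real $P$. By the choice of $m$, the function $G$ is therefore locally invertible at all the limiting arguments. By Eq.~\eqref{eq:pair}, there are corrections $e_\Omega=O(\eta)$ of $\hat\mu_0$ at the pair frequencies which make these $g_{jk}$ exactly $-\iota_j(g^\circ+\eta)$.

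\emph{A distributed weak link.} For small $\delta>0$ consider
\[
\hat\mu(\lambda)=\hat\mu_0(\lambda)+m'k_1(\lambda/\delta)+\mathcal E(\lambda)+\overline{\mathcal E(\bar\lambda)},
\]
\[
\mathcal E(\lambda)=\sum_j(d_jh_j+d_j'k_2)\Big(\frac{\lambda-\ii\omega_j}{\delta}\Big)+\sum_{\Omega}d_\Omega\, k_1\Big(\frac{\lambda-\ii\Omega}{\delta}\Big),
\]
where $\Omega$ runs over the pair frequencies. We impose
\[
\hat\mu(0)=M,\quad \chi_{\sigma_j}(\ii\omega_j)=0,\quad \delta\chi'_{\sigma_j}(\ii\omega_j)=-\eta h_j'(0),\quad \hat\mu(\ii\Omega)=\hat\mu_0(\ii\Omega)+e_\Omega .
\]
As $\delta\to0$ at fixed $\eta$, terms with different centers decouple, and this real linear system for the coefficients tends to an invertible triangular one. For small $\delta$ it thus has a solution, with $m'\to m$, $d_j=\sigma_j\eta+O(\eta^2)$, $d_j'=O(\eta^2)$ and $d_\Omega=O(\eta)$.

Consequently $\hat\mu-\hat\mu_0$ is the Laplace transform of a real density $\delta e^{-\gamma_*\delta t}[m'\gamma_*+O(\eta)]$ of mass $m$. For small $\eta$ this density is positive. The conditions give $C_j=(\delta/\eta)\hat C_j$, which proves (a). They also prove (b), since $\im T$ and $\im T'$ tend to $12\beta^2$ and $4\beta^2$ times $\im G(2\ii\omega+m)$ as $\eta\to0$, and $P_+$ is not real at the triple frequencies.

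We next locate the zeros, taking first $\eta$ and then $\delta$ small. If $\lambda=\ii\omega_j+\delta w$ with $|w|\le\delta^{-1/2}$ and $\re w\ge-\gamma_*/2$, then uniformly
\[
\chi_\sigma(\lambda)/\eta=1-\sigma\sigma_jh_j(w)+O(\eta).
\]
By the properties of $h_j$ and Rouch\'e's theorem, the only zero here with $\re w\ge0$ is the prescribed simple one. In the right half plane within $\sqrt\delta$ of any other center, $|\hat\mu-\hat\mu_0|\le m+O(\eta)$, whereas $|\chi^0_\sigma|\ge(1-q)\omega/2$. In the rest of the right half plane, $\hat\mu-\hat\mu_0\to0$ uniformly as $\delta\to0$, whereas $|\chi^0_\sigma|\ge(1-q)\eta$. Hence there are no other zeros.

\emph{Finitely many links.} Replace the density by Riemann sums on increasingly fine and long grids in $(0,\infty)\setminus\{\tau_1,\tau_2\}$. The transforms converge locally uniformly in $\re\lambda>-\gamma_*\delta$. The data in (c) are integrals of $1$, of sines and cosines with distinct frequencies, and of $t\sin\omega_jt$ and $t\cos\omega_jt$. These functions are linearly independent on $[1,2]$, so their Gram matrices for the weights in $[1,2]$ converge to an invertible matrix. This proves (c). It also lets us restore the data exactly, by multiplying those weights by factors $1+o(1)$, which preserves positivity. All zeros with $\re\lambda\ge0$ satisfy $|\lambda|\le2M+|\nu|$. By Hurwitz's theorem, a sufficiently accurate sum is therefore $n$-critical.
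\end{proof}

\subsection{Stage 2: Adjustable amplitude equations}

Given $d\ge1$, take $n=d+d(d+1)/2+2$. Modes $0,\dots,d$ will carry the desired dynamics, and mode $n$ will serve as a reference. The remaining modes are called auxiliary. We label them $r_0$ and $r_{ij}$, with $1\le i\le j\le d$. For variables $\xi_0,\dots,\xi_{n-1}$ and $j<n$, define
\[
\Xi=\sum_{k=1}^{n-1}\xi_k,\qquad
N_j(\xi)=(Q_j-\iota_jQ_n)(\xi_1,\dots,\xi_{n-1},1)+(g_{j0}-\iota_jg_{n0})\,\xi_0,
\]
where $Q_j(\rho_1,\dots,\rho_n)=\sum_{1\le k\le l}\re\gamma_{jkl}\,\rho_k\rho_l$. Let $\mathcal Q$ be the space spanned by $\xi_0$ and the polynomials of degree at most two in $\xi_1,\dots,\xi_d$.

\begin{lemma}
\label{lem:unfold}
The coupling in Lemma~\ref{lem:critical} can be chosen with two further properties.

(a) The map from the strengths to all $\re\lambda_j$ and $g_{jk}$ is a submersion at this coupling.

(b) Set all auxiliary variables equal to a sufficiently small $\xi^*>0$. Then the $N_r$ with $r$ auxiliary, together with the products $(1+\Xi)U$ with $U$ affine in $\xi_1,\dots,\xi_d$, span $\mathcal Q$.
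\end{lemma}

\begin{proof}
By Lemma~\ref{lem:critical}(c), the data can be varied independently. At fixed $M$, the variation of $\lambda_j$ is that of $\hat\mu(\ii\omega_j)$ times $\sigma_j/\chi'_{\sigma_j}(\ii\omega_j)$, so it is arbitrary. Varying only the values at the pair frequencies leaves $\lambda_j$ and $C_j$ fixed. By Eq.~\eqref{eq:pair} and Lemma~\ref{lem:critical}(b), it moves the matrix $(g_{jk})$ in any direction. This proves (a) for every coupling as in Lemma~\ref{lem:critical}.

By continuity it suffices to prove (b) for $\xi^*=0$. A nonzero homogeneous polynomial is not divisible by $1+\Xi$. Counting dimensions, $\xi_0$ and the $\xi_i\xi_j$ therefore form a basis of $\mathcal Q$ modulo the products $(1+\Xi)U$. Let $\mathcal N$ be the square matrix of the $N_r$ in this basis.

By Eq.~\eqref{eq:quintic}, varying $G[\omega_{r_{ij}}+\omega_i+\omega_j]$ adds any small multiple of $\xi_i\xi_j$ to $N_{r_{ij}}$, and changes no other auxiliary $N_r$. By Eq.~\eqref{eq:pair}, varying $G[\omega_0\pm\omega_{r_0}]$ allows us to change $g_{r_00}$ and no other $g_{jk}$. This does not affect the $Q_j$, which involve only in-phase modes. We can thus add any small diagonal matrix to $\mathcal N$, and some such choice makes it invertible. Small changes of this kind preserve all conclusions of Lemma~\ref{lem:critical}.
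\end{proof}

\subsection{Stage 3: A reference flow}

For $\psi\in[0,\pi]$ put $u=\ln\tan(\psi/2)\in[-\infty,\infty]$. For $s\in\mathbb R/\mathbb Z$, let $\psi\mapsto\Psi(s,\psi)$ be the map which in the coordinate $u$ reads
\begin{equation}
u\mapsto\Phi(u)+\cos2\pi s,\qquad \sinh\Phi(u)=e^{1/2}\sinh u .
\label{eq:walk}
\end{equation}
It is the composition of the time-one maps of $\dot\psi=-\frac12\sin\psi\cos\psi$ and $\dot\psi=\sin\psi\cos2\pi s$, and hence a smooth diffeomorphism of $[0,\pi]$. Fix a large integer $L$. Its size is specified in Sec.~\ref{sec:Char} and depends only on $\alpha$.

The flows below live in a half space $\xi_0\ge0$ whose face $\xi_0=0$ is invariant, and they have a clock angle $\vartheta\in\mathbb R/\mathbb Z$. We call such a flow \emph{admissible} if the hypersurface $\vartheta=0$ contains a compact domain $\Sigma$ with the following properties. It has coordinates $(s,\psi,w)\in\mathbb R/\mathbb Z\times[0,\pi]\times W$, where $W$ is a product of closed intervals and circles, and it meets the face exactly at $\psi=0$ and $\psi=\pi$. Orbits from $\Sigma$ have $\dot\vartheta>0$ and return to $\Sigma$ after one turn of the clock. The return map $F(s,\psi,w)=(\bar s,\bar\psi,\bar w)$ is $C^2$ and satisfies, in maximum norms,
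\begin{equation}
\bar w\in\operatorname{int}W,\qquad \big\|(\bar s,\bar\psi)-(Ls,\Psi(s,\psi))\big\|_{C^1}<1/L,\qquad \|D\bar w\|<2 .
\label{eq:adm}
\end{equation}
Admissibility persists under $C^1$-small changes of a $C^2$ vector field which keep the face invariant.

To obtain an example we use two registers updated in turn, a device taken from Branicky~\cite{Branicky}. Let $(\varrho_1,2\pi\vartheta)$ be polar coordinates in a plane, and let $(\varrho_2,\psi)$ be polar coordinates in a half plane with $\xi_0=\varrho_2\sin\psi$. Let $\zeta,\tilde\zeta\in\mathbb C$, and let $\mathsf n(\zeta)$ be smooth and equal to $\zeta/|\zeta|$ for $|\zeta|\ge1/2$. Take smooth functions $b_1,\dots,b_4\ge0$ of $\vartheta$, each of integral one, supported in consecutive disjoint subintervals of $(1/2,1)$. Consider
\begin{equation}
\begin{gathered}
\dot\vartheta=1,\qquad \dot\varrho_{1,2}=\Lambda_0(1-\varrho_{1,2}),\qquad
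\dot\psi=\sin\psi\,\big[-\tfrac12b_1\cos\psi+b_2\re\mathsf n(\zeta)\big],\\
\dot{\tilde\zeta}=\Lambda_0b_3\,[\mathsf n(\zeta)^L-\tilde\zeta],\qquad \dot\zeta=\Lambda_0b_4\,(\tilde\zeta-\zeta).
\end{gathered}
\label{eq:ref}
\end{equation}
On $\vartheta=0$ let $2\pi s=\arg\zeta$. Let $w\in[-1/4,1/4]^5$ consist of $\varrho_1-1$, $\varrho_2-1$, $|\zeta|-1$ and the two real components of $\tilde\zeta-\zeta$. Solving the four steps in turn gives $F=(Ls,\Psi,0)+O(e^{-\Lambda_0})$ in $C^1$. So the flow is admissible for large $\Lambda_0$.

The following lemma, of Tikhonov type, allows us to add variables.

\begin{lemma}
\label{lem:slave}
Let $\dot Z=V(Z,0)$ be admissible. Consider $C^2$ systems which keep the face invariant and have the form
\[
\dot Z=V(Z,v)+o(1),\qquad \dot v_l=-\Lambda A_l(Z,v)\,v_l+O(1),\qquad \dot\theta=o(1)\qquad(\Lambda\to\infty).
\]
Here $V$ and $A_l>0$ are smooth and independent of $\Lambda$, and $\theta$ lies in a torus whose periods may depend on $\Lambda$. The error terms are measured in $C^1$, for $Z$ near the orbits from $\Sigma$ and $v$ near $0$. Then, for a suitable constant $C$ and large $\Lambda$, the system is admissible with section $\Sigma\times\{|v|\le C/\Lambda\}\times\text{torus}$. Over one turn, its $Z$ component converges uniformly to the original orbit.
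\end{lemma}

\begin{proof}
Use $\vartheta$ as time. The rates $A_l$ remain bounded in $C^1$ and bounded below by some $A>0$. For large $C$ the vector field points inward on $|v_l|=C/\Lambda$. Gronwall's inequality then gives the convergence of $Z$. Since $\Lambda v$ is bounded, the variational equation for $v_l$ has the form
\[
\frac{d}{d\vartheta}\delta v_l=-\Lambda A_l\,\delta v_l+O(|\delta Z|+|\delta v|+|\delta\theta|).
\]
Variations of initial size one therefore stay bounded, and $|\delta v|=O(e^{-\Lambda A\vartheta}+\Lambda^{-1})$. In particular $\int_0^1|\delta v|\,d\vartheta\to0$. Hence the derivative of the return map tends uniformly to the block diagonal matrix $\operatorname{diag}(DF,0,I)$, and Eq.~\eqref{eq:adm} follows.
\end{proof}

\subsection{Stage 4: Event variables and quadratic rates}

Shift and scale the seven Cartesian coordinates of Eq.~\eqref{eq:ref} other than $\xi_0$, so that they become variables $\xi_1,\dots,\xi_7$ which are positive and very small on the orbits from $\Sigma$. All rates $\dot\xi_j/\xi_j$ are smooth there. This includes $j=0$, because of the factor $\sin\psi$.

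Take a smooth gate $H=H_1(\vartheta)H_2(\re\mathsf n(\zeta))H_3(\psi)$ with factors in $[0,1]$. The factor $H_1$ is supported in $(0,p/10)$ and equals one on a subinterval. The factor $H_2$ vanishes below $0$ and equals one above $1/2$. The factor $H_3$ vanishes below $\pi/3$ and equals one above $2\pi/3$. Add $n_e\ge9R^2$ event variables, each obeying
\[
\dot\xi_e=\Lambda\xi_e\,(\xi^\circ+H/n_e-\xi_e),
\]
with a small constant $\xi^\circ>0$. Lemma~\ref{lem:slave} applies with $v_e=\xi_e-\xi^\circ-H/n_e$. For large $\Lambda$ we obtain an admissible flow such that, on all orbits from its section,
\begin{equation}
\begin{gathered}
|\dot\vartheta-1|<0.01,\qquad \sum_{j\ge1}\xi_j<1.1,\\
\sum_{j\ge1}\sqrt{\xi_j}<0.1\ \text{ where }H=0,\qquad \xi_e>0.9/n_e\ \text{ where }H=1,\\
\re\mathsf n(\zeta)\text{ and }\psi\text{ vary by less than }0.1\text{ during }0\le\vartheta\le1/2 .
\end{gathered}
\label{eq:est}
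\end{equation}
These are strict inequalities on compact sets. They survive all the steps below, because each step changes the old variables arbitrarily little over one turn and each new $\xi_j$ can be made arbitrarily small.

Approximate the rates in $C^1$ by polynomials. Next add a variable with $\dot\xi=\Lambda\xi\,[c_*(1+\xi_0)-\xi]$, where $c_*>0$ is small, and replace $\xi_0$ by $\xi/c_*-1$ in the old rates. Then, as long as some rate contains a monomial of degree at least three, choose a factor $\xi_i\xi_j$ of it. Add a variable with $\dot\xi=\Lambda\xi\,(c_*\xi_i\xi_j-\xi)$ and replace that factor by $\xi/c_*$. Each step lowers the degree of one such monomial and creates no other, so the process terminates. Each step preserves admissibility by Lemma~\ref{lem:slave}, with its own $c_*$ and $\Lambda$. We arrive, for some $d$, at an admissible system
\begin{equation}
\dot\xi_j=\xi_j\,V_j(\xi),\qquad V_j\in\mathcal Q,\qquad 0\le j\le d .
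\label{eq:target}
\end{equation}

\subsection{Stage 5: Embedding in the delay equation}

For this $d$, fix a coupling as in Lemma~\ref{lem:unfold} and a small $\xi^*$. We first choose affine functions $U_j$ of $\xi_1,\dots,\xi_{n-1}$ such that
\begin{equation}
\dot\xi_j=\xi_j\,[(1+\Xi)U_j+N_j],\qquad 0\le j<n,
\label{eq:ratio}
\end{equation}
is admissible. By Lemma~\ref{lem:unfold}(b), for $j\le d$ there are affine functions $U_j^0$ and numbers $B_{jr}$ with
\begin{equation}
V_j=(1+\Xi)U_j^0+N_j+\sum_rB_{jr}N_r\qquad\text{when all auxiliary }\xi_r=\xi^* .
\label{eq:span}
\end{equation}
Put $U_r=-\Lambda(\xi_r-\xi^*)$ for auxiliary $r$, and $U_j=U_j^0-\sum_rB_{jr}U_r$ for $j\le d$. The rate of $\tilde\xi_j=\xi_j\prod_r(\xi_r/\xi^*)^{B_{jr}}$ is then the right side of Eq.~\eqref{eq:span}, which does not contain $\Lambda$. Lemma~\ref{lem:slave} applies with $Z=\tilde\xi$ and $v_r=\xi_r-\xi^*$. We fix a large $\Lambda$, write $U_j=E_{jn}+\sum_{k=1}^{n-1}E_{jk}\xi_k$, and set $E_{nk}=0$.

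By Lemma~\ref{lem:unfold}(a), for small $\epsilon>0$ there are strengths within $O(\epsilon)$ of the critical ones for which
\[
\re\lambda_j=\epsilon\,\iota_jg,\qquad g_{jk}=-\iota_jg+\epsilon E_{jk}\quad(k\ge1).
\]
They are positive and satisfy Eq.~\eqref{eq:weak}. Put
\[
z_0=\epsilon\sqrt{\rho_0}\,e^{\ii\theta_0},\qquad z_j=\sqrt{\epsilon\rho_j}\,e^{\ii\theta_j}\quad(j\ge1),\qquad I=\sum_{j\ge1}\rho_j .
\]
On compact sets where $\rho_0\ge0$ and the other $\rho_j$ are positive, Eq.~\eqref{eq:nf} becomes
\begin{equation}
\frac{\dot\rho_j}{2\epsilon^2\rho_j}=-\frac{\iota_jg}{\epsilon}(I-1)+\sum_{k\ge1}E_{jk}\rho_k+g_{j0}\rho_0+Q_j(\rho)+O(\epsilon),\qquad \dot\theta_j=\omega_j+O(\epsilon),
\label{eq:amp}
\end{equation}
with $g_{j0}$ and $Q_j$ evaluated at the critical coupling.

Only the terms $\mathcal R_j/z_j$ depend on the phases. By symmetry $\mathcal R_0$ is odd in $z_0$ and the other $\mathcal R_j$ are even. Hence each $\mathcal R_j/z_j$ extends smoothly to an even function of $\sqrt{\rho_0}$, which is $O(\epsilon^6)$ together with its derivatives up to order four. An even $C^4$ function is a $C^2$ function of the square of its argument, with a corresponding bound on the norm~\cite{Whitney}. So $\mathcal R_j/z_j=O(\epsilon^6)$ in $C^2$ with respect to $(\rho,\theta)$, up to and including $\rho_0=0$. It follows that the error terms in Eq.~\eqref{eq:amp} are $O(\epsilon)$ in $C^1$ even with respect to $(\rho,\epsilon^3\theta)$.

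Now use the variables $\xi_j=\rho_j/\rho_n^{\iota_j}$ for $j<n$, $v=I-1$ and $\epsilon^3\theta$, and the time $\tilde t$ with $d\tilde t=2\epsilon^2\rho_n^2\,dt$. Note that $\rho_n=I/(1+\Xi)$. The terms of order $1/\epsilon$ cancel in the equations for the $\xi_j$, and at $v=0$ these equations are Eq.~\eqref{eq:ratio} up to $O(\epsilon)$. The remaining ones are
\[
\frac{dv}{d\tilde t}=-\frac{gI}{\epsilon\rho_n^2}\,v+O(1),\qquad \frac{d(\epsilon^3\theta)}{d\tilde t}=O(\epsilon).
\]
Lemma~\ref{lem:slave} applies with $\Lambda=1/\epsilon$. We conclude that for small $\epsilon$ the full flow on the center manifold, including the remainder, is admissible and satisfies Eq.~\eqref{eq:est} in the time $\tilde t$. At fixed $\epsilon$ this persists for an open set of strengths.

\section{Characteristics of the Basins of Attraction}
\label{sec:Char}

\subsection{Basins of the return map}

Write $(s_k,\psi_k,w_k)$ for the iterates of a point under the return map $F$ of an admissible flow, and $u_k$ for the corresponding values of $u$. The unstable cone is $|(d\psi,dw)|\le L^{-1/2}|ds|$. An unstable curve is a $C^1$ curve in $0<\psi<\pi$ tangent to this cone, and we parametrize it by a lift of $s$. A unit curve is an unstable curve over an interval of length one. Let $J_\pm=\{s:\pm\cos2\pi s\ge0.9\}$. The argument below makes the random walk picture of Ref.~\onlinecite{Ott} precise for our maps, using the standard method of iterating unstable curves~\cite{Dolgopyat}.

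\begin{lemma}
\label{lem:map}
For all sufficiently large $L$, every such $F$ has the following properties.

(a) On every unstable curve, almost every point has $u_k\to+\infty$ or $u_k\to-\infty$, and both limits occur with positive measure.

(b) On every unstable curve, the uncertain fraction for these two outcomes satisfies $f(\ell)\ge\mathrm{const}\,\ell^{\alpha_L}$ for small $\ell$, where $\alpha_L=\ln25/\ln(L-1)$.

(c) For almost every point of $\Sigma$, every finite pattern of consecutive visits of $s_k$ to $J_+$ and $J_-$ occurs infinitely often.

(d) At each point, the tangent vectors which are never mapped into the interior of the cone form a proper linear subspace.
\end{lemma}

\begin{proof}
By Eq.~\eqref{eq:adm}, the derivative of $(\bar\psi,\bar w)$ is bounded by a constant $C_*$ independent of $L$. For large $L$ the cone is therefore mapped strictly into itself, and $L-1\le d\bar s/ds\le L+1$ on unstable curves. The difference $\bar\psi-\Psi$ vanishes at $\psi=0$ and $\psi=\pi$, so it is at most $\min(\psi,\pi-\psi)/L$ in modulus. This gives, uniformly in $u$,
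\[
\bar u=\Phi(u)+\cos2\pi s+O(1/L).
\]
As $|\Phi(u)-u|<1/2$, we have $|\bar u-u|\le1.6$ everywhere and $\pm(\bar u-u)\ge0.3$ over $J_\pm$. Every unit curve has a piece of length at least $0.07$ over each of $J_\pm$. The image of such a piece contains at least $L/20$ non-overlapping unit curves. We call the passage to one of these a $\pm$ step.

(a) The function $Y(s,u)=|\Phi(u)+\cos2\pi s|-|u|$ extends continuously to $u=\pm\infty$. By Jensen's inequality its mean over $s$ is at least $|\Phi(u)|-|u|$, which is positive for $u\ne0$ and tends to $1/2$ at infinity. At $u=0$ the mean is $2/\pi$. By compactness there are $\varsigma>0$ and $q_0<1$, independent of $L$, with $\int_0^1e^{-\varsigma Y}ds\le q_0$ for all $u$.

Let $\mathcal I_k$ be the supremum over unit curves of $\int e^{-\varsigma(|u_k|-|u_0|)}ds$. Cover the image of a unit curve by consecutive unit subcurves, of which only the last two may overlap. Their preimages are intervals $I_i$ with lengths between $1/(L+1)$ and $1/(L-1)$. Changing variables on each of them gives
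\[
\int e^{-\varsigma(|u_{k+1}|-|u_0|)}ds\le\frac{\mathcal I_k}{L-1}\sum_i\sup_{I_i}e^{-\varsigma(|u_1|-|u_0|)} .
\]
Along the curve $\psi$ varies by at most $L^{-1/2}$. So the factor multiplying $\mathcal I_k$ is a Riemann sum which is at most $q_0+o(1)$ as $L\to\infty$, uniformly over curves. Hence $\mathcal I_k\le q_1^k$ for some $q_1<1$. The series $\sum_ke^{-\varsigma|u_k|}$ then converges almost everywhere. Since the increments are bounded, $u_k$ tends to $+\infty$ or to $-\infty$. An iterate of any unstable curve is covered by unit curves, so the first claim follows.

Suppose that $u\ge u^*>1$ on a unit curve. An orbit which changes sign must visit $|u|\le1$. By Markov's inequality such orbits have measure at most $e^{-\varsigma(u^*-1)}/(1-q_1)$, which is below $1/2$ for large $u^*$. The same holds with the signs reversed.

Call a unit curve central if it contains a point with $|u|\le2$. For large $L$, the coordinate $u$ varies by less than $0.05$ on a central curve. A fixed number $k_0$ of $\pm$ steps leads from any central curve into $\pm u\ge u^*$. Thus each limit has measure at least $p_0=\frac12(L+1)^{-k_0}$ on a central curve. A unit curve which is not central lies in $u>2$ or in $u<-2$. Steps toward zero cannot jump across $[-2,2]$, so finitely many of them lead to a central curve. This proves (a).

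(b) If a central curve has a point with $0\le u\le2$, every $-$ step leads to a central curve. Otherwise every $+$ step does. A central curve therefore contains at least $(L/20)^k$ non-overlapping intervals which $F^k$ maps onto central curves. Each has length at most $(L-1)^{-k}$ and contains measure at least $p_0(L+1)^{-k}$ of either outcome. Choose $k$ with $(L-1)^{-k}\le\ell<(L-1)^{1-k}$. Counting only pairs within the same interval, we get
\[
f(\ell)\ge\frac{p_0^2}{2(L-1)}\Big[\frac{L(L-1)}{20(L+1)^2}\Big]^k\ge\mathrm{const}\cdot25^{-k}\ge\mathrm{const}\,\ell^{\alpha_L}.
\]
Every unstable curve has a piece which is mapped diffeomorphically onto a central curve, so the bound holds in general.

(c) Take a segment in the $s$ direction with $0<\psi<\pi$. If an unstable curve has second derivative bounded by $K_0$, the chain rule bounds that of its image by $[C+(C_*+1)K_0]/(L-1)^2$, where $C$ depends on the $C^2$ norm of $F$. All iterates of the segment thus have uniformly bounded second derivatives, and $\ln(d\bar s/ds)$ is uniformly Lipschitz on them. Preimages shrink geometrically. Hence $F^k$ has uniformly bounded distortion on any interval which it maps onto a unit curve.

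For large $k$ each point of the segment lies in such an interval, whose length tends to zero. On a unit curve, a given pattern of length $l$ is realized by a subinterval of length at least $(L+1)^{-l}$. So the set of points which never show this pattern after a given time has no density point, and it is null. A countable union and Fubini's theorem give (c).

(d) While a vector stays outside the interior of the cone, its component $(d\psi,dw)$ dominates its norm up to a factor $\sqrt L$ and grows by at most a factor $C_*\sqrt L$ per step. Once it is inside, the vector grows by at least $L-1>C_*\sqrt L$ per step. The vectors in question are therefore exactly those whose iterates are $O((C_*\sqrt L)^k)$. They form a proper subspace.
\end{proof}

We take $L$ so large that Lemma~\ref{lem:map} holds and $\alpha_L\le\alpha$.

\subsection{Basins in the space of histories}

We return to the coordinates $z$, in which the circles of $\theta_0$ over $\rho_0=0$ collapse to points. The section becomes a compact hypersurface with boundary, transverse to the flow and mapped into its own interior. Let $\mathcal O$ be the union of the forward orbits, for positive times, of this interior. It is an open, forward invariant subset of the center manifold, of size $O(\sqrt\epsilon)$.

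Let $\A_+$ be the union of the orbits through $\bigcap_kF^k\{\psi=\pi\}$, and define $\A_-$ in the same way from $\{\psi=0\}$. These are disjoint, nonempty, compact invariant subsets of $\mathcal O\cap\{z_0=0\}$. The expansion in the cone gives every orbit in them a positive Lyapunov exponent. By compactness, an orbit in $\mathcal O$ converges to $\A_+$ exactly when $\psi_k\to\pi$, and to $\A_-$ exactly when $\psi_k\to0$.

The center manifold itself is a null set in $\mathcal X$. The next two lemmas transfer statements about measure from it to $\mathcal X$.

\begin{lemma}
\label{lem:phase}
For small $\epsilon$ there are an open neighborhood $\mathcal V$ of $\mathcal O$ in $\mathcal X$ and a $C^1$ map $\Pi:\mathcal V\to\mathcal O$ with $\|S_t\phi-S_t\Pi\phi\|\to0$ as $t\to\infty$. For every $t\ge0$, the map $\Pi\circ S_t$ is a submersion on $S_t^{-1}\mathcal V$.
\end{lemma}

\begin{proof}
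Use local coordinates $(z,v)$ on $\mathcal X$ in which the center manifold is $v=0$. Then
\[
S_1(z,v)=\big(\mathsf g(z)+\mathsf a(z,v),\ \mathsf b(z,v)\big),\qquad \mathsf a(z,0)=0,\quad \mathsf b(z,0)=0 .
\]
At the critical coupling, in an adapted norm, $DS_1(0)$ is an isometry in $z$ and a contraction in $v$. So there are $0<q<1<r$ with $qr^3<1$ and a ball about the origin such that, for all nearby strengths, $\|\partial_v\mathsf b\|\le q$, $\|DS_1\|\le r$ and $\|D\mathsf g^{\pm1}\|\le r$ on the ball, with bounded second derivatives. After shrinking the ball, we extend $\mathsf g$ by a cutoff to a global diffeomorphism with such bounds. For small $\epsilon$, the set $\mathcal O$ lies well inside the ball.

Let $(z_k,v_k)=S_k(z_0,v_0)$, where the subscript now denotes time, and put $\Pi_k=\mathsf g^{-k}(z_k)$. While the orbit stays in the ball, induction gives
\[
|v_k|\le q^k|v_0|,\qquad \|Dv_k\|\le C(k+1)(qr)^k,\qquad \|D^2\mathsf g^{-k}\|\le Ckr^{2k}.
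\]
Comparing $\Pi_{k+1}=\mathsf g^{-k-1}(\mathsf g(z_k)+\mathsf a(z_k,v_k))$ with $\Pi_k=\mathsf g^{-k-1}(\mathsf g(z_k))$, we obtain
\[
|\Pi_{k+1}-\Pi_k|\le C(qr)^k|v_0|,\qquad \|D\Pi_{k+1}-D\Pi_k\|\le C(k+1)(qr^3)^k .
\]
Suppose that $z_0\in\mathcal O$ and that $|v_0|$ is a sufficiently small fraction of $\operatorname{dist}(z_0,\partial\mathcal O)$. Then inductively $\Pi_k$ stays in a compact subset of $\mathcal O$, and $z_k=\mathsf g^k(\Pi_k)\in\mathcal O$. So the orbit never leaves the ball. Hence $\Pi_k$ converges in $C^1$ to a map $\Pi$, and $|z_k-\mathsf g^k\Pi|=O((qr^2)^k)$. Since $\Pi$ is the identity on $\mathcal O$, it is a submersion on a neighborhood $\mathcal V$ of $\mathcal O$.

The target is finite dimensional, so it remains to show that $DS_t$ has dense range. Let $\tau$ be the largest delay. By composition we may assume that $t$ is smaller than the gap between $\tau$ and the next largest delay. Prescribe a $C^1$ function on $[t-\tau,t]$. In the variational equation on $[0,t]$, the term with delay $\tau$ has an invertible coefficient matrix, namely a positive multiple of the exchange of the units. Solving for this term defines the function on $[-\tau,t-\tau)$. The result is a history with at most one jump which produces the prescribed segment. Removing the jump by a change on a short interval to its left alters that segment arbitrarily little, by Gronwall's inequality. Thus the range is dense.
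\end{proof}

\begin{lemma}
\label{lem:gauss}
Let $\Theta$ be a $C^1$ submersion from an open subset of $\mathcal X$ to $\mathbb R^N$, and let $E\subset\mathbb R^N$ be a Borel set. Then $\mathbb P(\Theta^{-1}E)=0$ if and only if $E$ meets the image of $\Theta$ in a Lebesgue null set.
\end{lemma}

\begin{proof}
Fix $\phi$ in the domain. Since $\mathbb P$ has full support, the range of its covariance operator is dense. It therefore contains an $N$ dimensional subspace $\mathcal X_1$ on which $D\Theta(\phi)$ is invertible. Gaussian regression~\cite{Bogachev} gives a closed complement $\mathcal X_2$ such that $\mathbb P$ is the product of a nondegenerate Gaussian measure on $\mathcal X_1$ and a measure of full support on $\mathcal X_2$.

By the inverse function theorem, $(\phi_1,\phi_2)\mapsto(\Theta(\phi_1+\phi_2),\phi_2)$ maps a neighborhood of $\phi$ diffeomorphically onto a product of two balls. By Fubini's theorem, $\Theta^{-1}E$ is null in this neighborhood exactly when $E$ is null in the first ball. Countably many such neighborhoods cover the domain.
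\end{proof}

\begin{proof}[Proof of parts (i) and (iii) of the Theorem]
Put $\mathcal M=\bigcup_{t\ge0}S_t^{-1}\mathcal V$. This set is open, and it contains $\B_\pm$ because $\mathcal V$ is a neighborhood of $\A_\pm$. Near any point of $\mathcal M$, compose $\Pi\circ S_t$ with the projection along the flow to a later crossing of the section. This gives a submersion $\Theta$ into the section, and $\phi$ lies in $\B_\pm$ exactly when $\Theta(\phi)$ does.

By Lemma~\ref{lem:map}(a) and Fubini's theorem, the two basins together have full measure in the section, and each has positive measure in each of its nonempty open subsets. Submersions are open maps, so Lemma~\ref{lem:gauss} and a countable covering of $\mathcal M$ give (i).

The histories for which some such $\Theta(\phi)$ has $z_0\ne0$ form an open dense subset of $\mathcal M$. For such $\phi$, the preimage under $D\Theta(\phi)$ of the subspace in Lemma~\ref{lem:map}(d) lies in a closed hyperplane. If $e$ is outside this hyperplane, then some $F^k\circ\Theta$ maps an initial piece of the segment diffeomorphically onto an unstable curve. Lemma~\ref{lem:map}(b) gives (iii).
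\end{proof}

\subsection{Extreme events}

\begin{proof}[Proof of part (ii) of the Theorem]
Put $x_*=3\sqrt\epsilon$ and $T_*=1/(2\epsilon^2)$. Consider first an orbit in $\mathcal O$, and let $t_k$ be the times at which it crosses the section. We have $d\vartheta/dt=T_*^{-1}\rho_n^2\,d\vartheta/d\tilde t$ and $\rho_n=(1+O(\epsilon))/(1+\Xi)$. By Eq.~\eqref{eq:est}, the quantity $T_*\,d\vartheta/dt$ lies in $[0.96,1.02]$ where $H=0$, and in $[0.2,1.02]$ everywhere. So the interval $0\le\vartheta\le p/10$, which contains the support of the gate, is traversed within time $pT_*/2$. A full turn takes between $0.9T_*$ and $1.1T_*$.

For both units,
\[
x_i=2\sqrt\epsilon\sum_{j=1}^n\sqrt{\rho_j}\cos\theta_j+O(\epsilon).
\]
Where $H=0$, Eq.~\eqref{eq:est} gives $|x_i|\le2.3\sqrt\epsilon$. This covers all times outside the windows, every window with $s_k\in J_-$, and every window with $\psi_k$ close to $0$.

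If $s_k\in J_+$ and $\psi_k$ is close to $\pi$, then $H=1$ for a time of order $\epsilon^{-2}$. During this time $\sqrt{\rho_e}>0.63/\sqrt{n_e}$ for all event variables. The $\omega_j$ are rationally independent, so by Kronecker's theorem there is a $T_0$, independent of $\epsilon$, such that every orbit of $\dot\theta_j=\omega_j$ reaches the set where all $\cos\theta_j>0.95$ within time $T_0$. For small $\epsilon$ the true phases then reach the set where all $\cos\theta_j>0.9$. At that moment
\[
x_i>1.1\sqrt{\epsilon n_e}\ge1.1\,Rx_* .
\]
Together with Lemma~\ref{lem:map}(c), this proves (ii) on $\mathcal O$, with Lebesgue measure in place of $\mathbb P$. Both amplitude bounds have a margin. They therefore persist for nearby strengths and, by Lemma~\ref{lem:phase}, hold eventually for all histories in the basins. Lemma~\ref{lem:gauss} transfers the almost everywhere statement.
\end{proof}

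\section{Conclusions}
\label{sec:Concl}

We have shown that delayed diffusive coupling of positive strength can give two FHN units an open mixed region in which a state with extreme events and a state without them have intermingled basins. Every point of this region is a boundary point of both basins. The statement does not depend on a slice of the phase space, on a numerical resolution or on the choice among Gaussian measures of full support, and it persists under small changes of the coupling strengths. The events can exceed the background by any prescribed factor and occupy an arbitrarily small fraction of the time. Almost surely they recur forever and are separated by arbitrarily long quiet stretches, so a long absence of events is no guarantee of safety.

The result has limits. It requires additional weak links, whose number is finite but has not been estimated and whose delays may be very long. The attractors lie near the origin, and the events arise from constructive interference of many modes. They are large relative to the background, but they are not the full relaxation spikes seen in Ref.~\onlinecite{SF18}. In particular, we have not proved riddling at the two-link parameter values simulated there. Whether the weak links can be removed altogether remains open.

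\end{document}
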